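# The Kuchment–Pinchover Liouville theorem without the Floquet transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Liouville theorem of Kuchment and Pinchover for periodic elliptic operators on abelian coverings, including the dimension formula and the homogenized operator. The main observation is that, on the Banach space of solutions of a given polynomial growth, every spectral point of a deck translation is an eigenvalue. This follows from Montel compactness alone. The dimension formula then comes from substituting a derivative for the quasimomentum in four operator identities.

## 1. Introduction

### Setting

Let $X\to M$ be a normal covering of a compact Riemannian manifold, with deck group $\mathbb Z^n$, $n\ge1$. Let $P$ be a periodic elliptic operator, or square elliptic system, on $X$, with smooth coefficients and of order $m\ge 1$.

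As in [KP2], a deck group with torsion is handled by replacing $M$ with $X/\mathbb Z^n$. The finite torsion subgroup splits each space of Bloch solutions into eigenspaces, so the finiteness condition below is unaffected.

Write $T^gu(x)=u(gx)$, and let $T_1,\dots,T_n$ be the translations by the standard generators. Fix a compact $K\subset X$ such that the interiors of its translates cover $X$. For real $N\ge0$ put
$$
|u|_K=\max_K|u|,\qquad \omega(g)=(1+|g|)^N,\qquad \|u\|=\sup_{g\in\mathbb Z^n}\frac{|T^gu|_K}{\omega(g)}.
$$
Let $V_N$ be the space of solutions of $Pu=0$ with $\|u\|<\infty$. By the Švarc–Milnor lemma, this is the condition $|u(x)|\le C(1+\operatorname{dist}(x,x_0))^N$. By interior estimates, using $L^2(K)$ norms gives the same space.

Let $q_N$ be the number of multi-indices $\alpha\in\mathbb Z_+^n$ with $|\alpha|\le N$. Thus $q_N=\binom{n+N}{n}$ for integers $N\ge0$, and $q_N=0$ for $N<0$.

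Fix a smooth map $\xi:X\to\mathbb R^n$ with $\xi(gx)=\xi(x)+g$. For example, take $\xi=-\sum_g g\,T^g\varphi$, where $\varphi\in C_c^\infty(X)$ is real and $\sum_gT^g\varphi=1$.

For $k\in\mathbb R^n$, let $W_N(k)$ be the space of *Floquet solutions* of order at most $N$. These are the solutions $u$ for which there are functions $u_\alpha$ with
$$
e^{-ik\cdot g}\,T^gu=\sum_{|\alpha|\le N}g^\alpha u_\alpha\qquad(g\in\mathbb Z^n). \tag{1}
$$
Lemma 3 shows that (1) is equivalent to the usual representation $u=e^{ik\cdot\xi}\sum_{|\alpha|\le N}\xi^\alpha f_\alpha$ with periodic $f_\alpha$. The space $W_0(k)$ consists of the *Bloch* (automorphic) solutions, and
$$
F=\{k\in\mathbb R^n/2\pi\mathbb Z^n:\ W_0(k)\ne0\}
$$
is the *real Fermi surface*.

### The theorem

**Theorem A.** *The following are equivalent:*

1. *$\dim V_N<\infty$ for some $N\ge0$;*
2. *$\dim V_N<\infty$ for all $N\ge0$;*
3. *$F$ is finite.*

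*When they hold,*
$$
V_N=\bigoplus_{k\in F}W_N(k),\qquad \dim V_N\le q_N\dim V_0 .
$$

Let $P(k)=e^{-ik\cdot\xi}Pe^{ik\cdot\xi}$, acting in $L^2(M)$ with domain $H^m(M)$. It is a polynomial in $k\in\mathbb C^n$, and it is conjugate to the restriction of $P$ to the functions satisfying $T^gu=e^{ik\cdot g}u$.

Suppose that $k\in F$ and that $0$ is an isolated point of the spectrum of $P(k)$, of algebraic multiplicity $r$. For small $\kappa\in\mathbb C^n$, let $\lambda(\kappa)$ be the $r\times r$ matrix of $P(k+\kappa)$, in a holomorphic basis, on the spectral subspace of its eigenvalues near $0$. The eigenvalues of $\lambda$ are the branches of the dispersion relation through $(k,0)$.

Let $\Lambda$ be the first nonzero homogeneous term of the Taylor series of $\lambda$, and let $l$ be its degree. Such a term exists whenever $F$ is finite. Write $D=-i\partial_y$, where $y\in\mathbb R^n$.

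**Theorem B.** *Suppose $\det\Lambda\not\equiv0$. For every $N\ge 0$, the explicit map (8) below is an isomorphism*
$$
\{v\in\mathbb C^r[y]:\ \deg v\le N,\ \Lambda(D)v=0\}\longrightarrow W_N(k),
$$
*and both spaces have dimension $r(q_N-q_{N-l})$.*

If $F$ is finite and these hypotheses hold at each $k\in F$, the two theorems give
$$
\dim V_N=\sum_{k\in F}r_k\,(q_N-q_{N-l_k}).
$$
They also give a bijection between the polynomially growing solutions of $Pu=0$ and the polynomial solutions of the homogenized system $\bigoplus_{k\in F}\Lambda_k(D)$.

Theorem A is parts (1), (2), (4) of the Main Theorem of [KP2], and Theorem B supplies parts (3), (5). We prove them in the precise form of Theorems 18 and 19 there. All numbering refers to the arXiv version.

### Previous work

Avellaneda and Lin [AL] and Moser and Struwe [MS] treated second-order divergence-form operators on $\mathbb R^n$. Li and Wang [LW] treated non-divergence form. Kuchment and Pinchover found the Fermi surface criterion on $\mathbb R^n$ in [KP1] and proved the general theorem in [KP2]. See [Ku2] for a survey. The monograph [KK] quotes the theorem from [KP2], and I know of no other proof in this generality.

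The proof in [KP2] uses:

- the Floquet–Gelfand transform, with a Paley–Wiener type isomorphism onto the smooth sections of a holomorphic Hilbert bundle (Theorem 1);
- the identification of Floquet functions with vector-valued distributions supported at a point (Lemma 10);
- a structure theorem for functionals that annihilate the range of a smooth semi-Fredholm family (Lemma 16);
- a block-matrix computation of a cokernel associated with the dual operator (Theorem 13).

Several of these ingredients rest on results imported from [Ku1] and [KP1].

### What is new

The contribution is the proof, which needs none of those four results.

Theorem A becomes a statement about the commuting operators $T_j$ on $V_N$. Compactness shows that their spectra are finite when $F$ is finite (Lemma 1). Each $T_j$ then satisfies a polynomial equation (Lemma 2), and the rest is linear algebra. This part uses no transform, dual operator or Fredholm theory, and it does not even use the family $P(k)$.

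Theorem B follows from three isomorphisms between kernels, each given by a formula.

Beyond linear algebra and elementary complex analysis, the proofs use only these textbook facts:

- interior elliptic regularity and estimates, and the Arzelà–Ascoli theorem;
- a normed space with compact unit ball is finite-dimensional;
- a bounded operator on a nonzero complex Banach space has nonempty spectrum, and the boundary points of the spectrum are approximate eigenvalues;
- the basic properties of Riesz projections, which are needed even to state Theorem B.

Section 4 records two by-products. Theorem A extends to hypoelliptic operators, and a version of Theorem B holds without the condition on $\det\Lambda$.

## 2. Proof of Theorem A

We use only that the space $\mathcal S$ of all solutions is a translation-invariant linear space of continuous functions with the *Montel property*:

> **(M)** Every locally uniformly bounded sequence in $\mathcal S$ has a subsequence converging locally uniformly to an element of $\mathcal S$.

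For elliptic $P$, this follows from interior estimates and Arzelà–Ascoli.

A sequence that is bounded in $V_N$ is locally uniformly bounded, and $\|\cdot\|$ is lower semicontinuous under locally uniform convergence. Hence (M) implies that $V_N$ is a Banach space. Since $\omega(g+h)\le\omega(g)\omega(h)$, the translations of $V_N$ satisfy
$$
\|T^g\|\le\omega(g). \tag{2}
$$
By the spectral radius formula for $T_j$ and $T_j^{-1}$, the spectrum of $T_j$ lies on the unit circle.

**Lemma 1.** *Every point $z$ of the spectrum of $T_j$ on $V_N$ equals $e^{ik_j}$ for some $k\in F$.*

*Proof.* The spectrum has empty interior, so $z$ is an approximate eigenvalue. Take $u_\nu$ with $\|u_\nu\|=1$ and $\|(T_j-z)u_\nu\|\to0$. Choose $g_\nu$ with $|T^{g_\nu}u_\nu|_K\ge\omega(g_\nu)/2$, and put
$$
v_\nu=T^{g_\nu}u_\nu/\omega(g_\nu).
$$
By (2), the operator $T^{g}/\omega(g)$ is a contraction, and it commutes with $T_j$. Hence
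$$
\|v_\nu\|\le1,\qquad |v_\nu|_K\ge\tfrac12,\qquad \|(T_j-z)v_\nu\|\to0 .
$$
By (M), a subsequence converges locally uniformly to a nonzero $v\in V_N$ with $T_jv=zv$. So every spectral point is an eigenvalue.

The space $\mathcal S'=\{u\in\mathcal S:T_ju=zu\}$ is again translation-invariant and satisfies (M), and $\mathcal S'\cap V_N\neq0$. The spectrum of $T_1$ on $\mathcal S'\cap V_N$ is nonempty. By the previous paragraph, applied to $\mathcal S'$, the operator $T_1$ has an eigenvalue of modulus one there.

Pass to that eigenspace and repeat with $T_2,\dots,T_n$. We obtain a common eigenvector with eigenvalues $e^{ik_1},\dots,e^{ik_n}$, where $k$ is real and $e^{ik_j}=z$. It is a Bloch solution, so $k\in F$. ∎

Translating and passing to a limit is a classical device, going back to Favard [F] and Beurling [B]. The next lemma is a form of the Gelfand–Hille theorem [G, H]. We include a proof, by a classical trick with the kernel familiar from [Ne].

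**Lemma 2.** *Let $T$ be an invertible operator on a Banach space with $\|T^j\|\le(1+|j|)^N$ for all $j\in\mathbb Z$. If its spectrum $\sigma$ is finite, then $p(T)=0$ for some nonzero polynomial $p$ with all roots in $\sigma$.*

*Proof.* The resolvent $R(z)=(z-T)^{-1}$ equals $\sum_{j\ge0}z^{-j-1}T^j$ for $|z|>1$, and $-\sum_{j\ge0}z^jT^{-j-1}$ for $|z|<1$. Fix $\zeta\in\sigma$ and an integer $s\ge N+1$. These series give
$$
\|R(\zeta e^w)\|\le C|\operatorname{Re}w|^{-s}\qquad(0<|\operatorname{Re}w|\le1).
$$
Since $\zeta$ is isolated in $\sigma$, there is a Laurent expansion $R(\zeta e^w)=\sum_{\nu\in\mathbb Z}a_\nu w^\nu$ for small $w\ne0$.

On a small circle $|w|=\rho$ we have $|1+w^2/\rho^2|=2|\operatorname{Re}w|/\rho$. So the function $(1+w^2/\rho^2)^sR(\zeta e^w)$ has norm at most $2^sC\rho^{-s}$ on that circle. Cauchy's estimate for its coefficient of $w^\nu$ reads
$$
\Big\|\sum_{j=0}^s\binom sj\rho^{-2j}a_{\nu-2j}\Big\|\le2^sC\rho^{-s-\nu}.
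$$
For $\nu<-s$, the right side tends to $0$ as $\rho\to0$. The sum is a polynomial in $\rho^{-2}$, so all its coefficients vanish. In particular $a_\nu=0$.

Thus $R$ has a pole of order at most $s$ at each point of $\sigma$. With $p(z)=\prod_{\zeta\in\sigma}(z-\zeta)^s$, the function $pR$ is entire, and
$$
p(T)=\frac1{2\pi i}\oint_{|z|=2}p(z)R(z)\,dz=0 .\qquad\blacksquare
$$

**Proof of Theorem A.** Condition 2 trivially implies condition 1. Nonzero Bloch solutions with distinct $k\in F$ are bounded and linearly independent, so condition 1 implies condition 3. Now let $F$ be finite, and fix $N$.

*Structure.* By Lemmas 1 and 2, each of the commuting operators $T_j$ on $V_N$ satisfies a polynomial equation with roots on the unit circle. Therefore $V_N$ is the direct sum of finitely many joint generalized eigenspaces. On the one with eigenvalues $e^{ik_1},\dots,e^{ik_n}$, the operators $\delta_j=e^{-ik_j}T_j-1$ are nilpotent. For $u$ in this space,
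$$
e^{-ik\cdot g}T^gu=\prod_j(1+\delta_j)^{g_j}u=\sum_\alpha\binom g\alpha\delta^\alpha u
$$
is a polynomial in $g\in\mathbb Z^n$. At each point of $X$ it is $O(\omega(g))$, so its degree is at most $N$. Thus $u\in W_N(k)$.

Conversely, (1) shows that $W_N(k)\subset V_N$ and that each $\delta_j$ lowers the order of a Floquet solution. So this generalized eigenspace is exactly $W_N(k)$.

*Dimension.* On $W_0(k)$ we have $\|u\|=|u|_K$. Its unit ball is therefore compact by (M), and $\dim W_0(k)<\infty$.

Let $u\in W_d(k)$ for an integer $d\ge1$, and write $U(g)=\sum g^\alpha u_\alpha$ for the polynomial in (1). By interpolation, each $u_\alpha$ is a linear combination of translates of $u$, and so it lies in $\mathcal S$. Moreover,
$$
e^{-ik\cdot h}\,T^hU(y)=U(y+h)\qquad(h\in\mathbb Z^n) \tag{3}
$$
for all $y\in\mathbb Z^n$, hence identically in $y$. Comparing terms of degree $d$ gives $u_\alpha\in W_0(k)$ for $|\alpha|=d$. The map $u\mapsto(u_\alpha)_{|\alpha|=d}$ has kernel $W_{d-1}(k)$. By induction,
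$$
\dim W_N(k)\le q_N\dim W_0(k).
$$
In particular, only $k\in F$ contribute to $V_N$. Summing over $F$ completes the proof. ∎

## 3. Proof of Theorem B

Fix $k$, and put $A(\kappa)=P(k+\kappa):H_1\to H_0$, where $H_1=H^m(M)$ and $H_0=L^2(M)$. For Douglis–Nirenberg systems, take the corresponding products of Sobolev spaces $H_1\subset H_0$. Functions on $M$ are identified with periodic functions on $X$.

For a Banach space $H$, let $H[y]$ be the space of polynomials in $y\in\mathbb R^n$ with coefficients in $H$. An operator function $\Phi(\kappa)=\sum\Phi_\beta\kappa^\beta$, holomorphic near $0$, acts on such polynomials by
$$
\Phi(D)f=\sum_\beta\Phi_\beta D^\beta f .
$$
The sum is finite, $\Phi(D)$ does not raise degrees, and
$$
(\Phi\Psi)(D)=\Phi(D)\Psi(D). \tag{4}
$$
Write $\ker_N\Phi(D)$ for the kernel on polynomials of degree at most $N$. We construct isomorphisms
$$
W_N(k)\ \cong\ \ker_NA(D)\ \cong\ \ker_N\lambda(D)\ \cong\ \ker_N\Lambda(D).
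$$
The first two are versions of the two-scale and Bloch-wave expansions of homogenization theory [BLP]. On polynomials, those expansions terminate and are exact.

### Step 1: separating the slow variable

For a polynomial $f(y)=\sum y^\alpha f_\alpha$ whose coefficients are functions on $X$, write $f(\xi)=\sum\xi^\alpha f_\alpha$. For $f\in H_0[y]$, put
$$
Jf=e^{ik\cdot\xi}f(\xi).
$$
The following lemma needs no spectral hypothesis.

**Lemma 3.** *The map $J$ is injective. A smooth function satisfies (1) if and only if it equals $Jf$ for some $f$ of degree at most $N$ with smooth periodic coefficients. Moreover, $J$ maps $\ker_NA(D)$ onto $W_N(k)$.*

*Proof.* We have $e^{-ik\cdot g}T^gJf=e^{ik\cdot\xi}f(\xi+g)$. This is a polynomial in $g$ whose top coefficients are $e^{ik\cdot\xi}$ times those of $f$. Hence $J$ is injective, and $Jf$ satisfies (1) when $\deg f\le N$.

Conversely, let a smooth $u$ satisfy (1), with polynomial $U$. The coefficients of $U$ are smooth, being combinations of translates of $u$. Put
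$$
f(y)=e^{-ik\cdot\xi}\,U(y-\xi).
$$
By (3), the coefficients of $f$ are periodic, and $Jf=U(0)=u$.

Finally, for $\phi\in H_1$, the definition of $A$ says that
$$
P\big(e^{i(k+\kappa)\cdot\xi}\phi\big)=e^{i(k+\kappa)\cdot\xi}A(\kappa)\phi .
$$
Compare the coefficients of $\kappa^\alpha$. With $e_\alpha(y)=(iy)^\alpha/\alpha!$, this gives
$$
PJ(e_\alpha\phi)=J\sum_{\beta\le\alpha}e_{\alpha-\beta}A_\beta\phi=JA(D)(e_\alpha\phi).
$$
Thus $PJ=JA(D)$ on $H_1[y]$. Since $J$ is injective and weak solutions of $Pu=0$ are smooth, the last assertion follows. ∎

### Step 2: reducing to the dispersion matrix

Let $\gamma$ be a small circle about $0$ that separates $0$ from the rest of the spectrum of $A(0)$. For $z\in\gamma$ and small $\kappa$, the operator $z-A(\kappa):H_1\to H_0$ is invertible. Define holomorphic families of operators $H_0\to H_1$ by
$$
\Pi=\frac1{2\pi i}\oint_\gamma(z-A)^{-1}\,dz,\qquad B=-\frac1{2\pi i}\oint_\gamma(z-A)^{-1}\,\frac{dz}z .
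$$
The Riesz projection $\Pi(\kappa)$ has rank $r$ and commutes with $A(\kappa)$; see [Ka, III.6.4 and VII.1.3]. Integrating the identity $z^{-1}-(z-A)^{-1}=-z^{-1}(z-A)^{-1}A$ gives $1-\Pi=BA$ on $H_1$.

Let $E(\kappa):\mathbb C^r\to H_1$ be the holomorphic basis of the range of $\Pi(\kappa)$ used to define $\lambda$, so that $AE=E\lambda$. Define $L(\kappa):H_0\to\mathbb C^r$ by $\Pi=EL$. It is holomorphic, because $L=(L_0E)^{-1}L_0\Pi$ for any bounded left inverse $L_0$ of $E(0)$.

Cancel the injective factor $E$ in $ELE=E$ and in $ELA=AEL=E\lambda L$. We now have four identities:
$$
AE=E\lambda,\qquad LE=1, \tag{5}
$$
$$
LA=\lambda L,\qquad EL=1-BA. \tag{6}
$$
By (4), they remain true when $\kappa$ is replaced by $D$.

By (5), $E(D)$ maps $\ker_N\lambda(D)$ into $\ker_NA(D)$, with left inverse $L(D)$. By (6), $L(D)$ maps $\ker_NA(D)$ into $\ker_N\lambda(D)$, with left inverse $E(D)$. Combining this with Lemma 3, we get an isomorphism
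$$
JE(D):\ \ker_N\lambda(D)\longrightarrow W_N(k). \tag{7}
$$
The hypothesis on $\det\Lambda$ has not yet been used.

### Step 3: discarding the higher Taylor terms

The pairing $\langle a,v\rangle=(a(D)v)(0)$ is nondegenerate between polynomial rows $a(\kappa)$ and polynomial columns $v(y)$ that are homogeneous of the same degree. Under this pairing, the transpose of $\Lambda(D)$ is $a\mapsto a\Lambda$. That map is injective, since $\det\Lambda\not\equiv0$. So $\Lambda(D)$ maps the homogeneous columns of degree $j+l$ onto those of degree $j$, for every $j\ge0$. Consequently
$$
\dim\ker_N\Lambda(D)=r(q_N-q_{N-l}).
$$
Let $Q$ be any linear right inverse of $\Lambda(D)$ that raises homogeneous degrees by $l$. Put $\mu=\lambda-\Lambda$. Then
$$
\lambda(D)=\Lambda(D)\big(1+Q\mu(D)\big).
$$
All terms of $\mu$ have degree greater than $l$, so $Q\mu(D)$ strictly lowers degrees. Hence $1+Q\mu(D)$ is invertible on the polynomials of degree at most $N$, and it maps $\ker_N\lambda(D)$ onto $\ker_N\Lambda(D)$. (This is the map that [KP2] reaches by back substitution.) By (7), the finite sum
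$$
v\longmapsto JE(D)\sum_{j\ge0}\big(-Q\mu(D)\big)^jv \tag{8}
$$
is an isomorphism from $\ker_N\Lambda(D)$ onto $W_N(k)$. ∎

**Remark on conventions.** In [KP2], the dispersion matrix is defined through the transposed operator. Since $A\Pi=E\lambda L$, that operator acts on its own spectral subspace by $\lambda^{\mathsf T}$. Up to the convention for rows and columns, the matrices allowed there are therefore $C_1\lambda C_2$, with $C_1,C_2$ holomorphic and invertible. These factors replace $\Lambda$ by $C_1(0)\Lambda C_2(0)$. They change neither $l$ nor the hypothesis of Theorem B, and they change the solutions $v$ only by a constant invertible matrix.

## 4. Two by-products

The proof of the Main Theorem of [KP2] is complete and does not depend on this section.

### Other equations

Section 2 proves Theorem A for every translation-invariant space $\mathcal S$ satisfying (M), on any locally compact Hausdorff space with a cocompact $\mathbb Z^n$-action. It therefore covers the following cases with no change.

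- **Overdetermined elliptic systems.** Interior estimates give (M). No elliptic complex is needed.
- **Holomorphic functions** on a connected abelian covering of a compact complex manifold. Here (M) is Montel's theorem. Bloch solutions with real $k$ are constant by the maximum principle, so $\dim V_N\le q_N$.
- **Periodic finite-range difference equations on graphs.** Here (M) is the diagonal argument.
- **Periodic hypoelliptic operators** with smooth coefficients. The solution space is closed in $C(X)$ and contained in $C^1(X)$. The inclusion is continuous by the closed graph theorem, and Arzelà–Ascoli gives (M).

The first three cases are in [KP2, §§6–7]. The last is not covered there. It includes Hörmander sums of squares and parabolic operators periodic in space and time.

### Dropping the determinant condition

Remark 6 in [KP2, §8] asks how to avoid nondegeneracy conditions at a multiple eigenvalue. This can be done if the homogenized system is allowed to be overdetermined, with rows of different degrees. We combine (7) with the classical method of lowest-order forms; compare [dBR].

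For a holomorphic matrix germ $\Phi$ with $r$ columns, consider the rows $a\Phi$, where $a$ is a polynomial row. Let $I_j(\Phi)$ be the space of degree-$j$ terms of those rows $a\Phi$ that have no terms of lower degree. Then $I(\Phi)=\bigoplus_jI_j(\Phi)$ is a graded submodule of $\mathbb C[\kappa]^r$. By Hilbert's basis theorem, it has finitely many homogeneous generators.

**Proposition C.** *Let $0$ be an isolated eigenvalue of $P(k)$ of algebraic multiplicity $r$. Let $\widetilde\Lambda$ be a matrix whose rows are homogeneous generators of $I(\lambda)$. Then, for all $N\ge0$,*
$$
\dim W_N(k)=rq_N-\sum_{j\le N}\dim I_j(\lambda)=\dim\ker_N\widetilde\Lambda(D).
$$
*In particular, there is a linear bijection, taking degree to order, from the polynomial solutions of $\widetilde\Lambda(D)v=0$ onto the Floquet solutions with quasimomentum $k$.*

*Proof.* We have $\Phi(D)v=0$ if and only if $\langle a\Phi,v\rangle=0$ for all polynomial rows $a$. So $\ker_N\Phi(D)$ is the annihilator of the space $Y$ of truncations of the rows $a\Phi$ to degree at most $N$. Filtering $Y$ by order of vanishing at $0$ gives the successive quotients $I_j(\Phi)$, $j\le N$. Hence
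$$
\dim\ker_N\Phi(D)=rq_N-\sum_{j\le N}\dim I_j(\Phi).
$$
Apply this to $\lambda$ and to $\widetilde\Lambda$. The rows $a\widetilde\Lambda$ form the graded module $I(\lambda)$, so $I(\widetilde\Lambda)=I(\lambda)$. The formula now follows from (7). Matching bases adapted to degree and order gives the bijection. ∎

If $\det\Lambda\not\equiv0$, the lowest term of $a\lambda$ is the lowest term of $a$ times $\Lambda$. In that case one can take $\widetilde\Lambda=\Lambda$.
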